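\documentclass[prb,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Decay time of superflow in a three-dimensional dislocation network
at all temperatures above the superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of a weak superflow by thermal phase slips is studied in a network of dislocations with superfluid cores. It is shown that far above the transition temperature $T_c$ every flow pattern decays exponentially with one time $\tau_1$, up to a relative correction of order $T_c/T$. This time contains no vortex density and does not depend on the dimension, the topology or the segment lengths of the network. For three-dimensional networks, including irregular ones, it is proved that whenever the phase correlation length is finite the decay time differs from $\tau_1$ by a factor bounded independently of the sample size and the activation energy. The activation law therefore holds at every temperature above $T_c$ at which the slips are thermally activated.
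\end{abstract}

\pacs{67.80.bd}

\maketitle

The search for a superfluid crystal goes back to Andreev and Lifshitz \cite{al}. It was revived by the torsional oscillator experiments of Kim and Chan \cite{kc}. Their signal disappeared once elastic effects were excluded \cite{kc2}, but a flow of mass through solid $^4$He was observed directly \cite{rh}. The leading explanation of this flow is Shevchenko's idea that the cores of dislocations are superfluid \cite{sh}, which is supported by Monte Carlo calculations \cite{bon} (see the review \cite{rev}). Dislocations form an irregular three-dimensional (3D) network. Its transition temperature $T_c$ is inversely proportional to the length $l$ of a segment and is very low. Above $T_c$ the network imitates a superfluid for as long as a flow survives in it, so the quantity of interest is the decay time of the flow.

In this paper we bound this time from both sides, within the kinetic model of thermal phase slips (PS), and reach two conclusions. First, for $T\gg T_c$ the flow in any network decays exponentially with the time $\tau_1$ of an isolated long wire [Eq.~(\ref{res1})]. Second, at any $T>T_c$ the decay time of a 3D network lies between $\tau_1$ and a multiple of $\tau_1$ that is fixed by static properties alone [Eq.~(\ref{res2})]. The second result involves no expansion in $T_c/T$.

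The problem was considered by Fil and Shevchenko \cite{fs}. They adapted the PS theory of Refs.~\onlinecite{la,mh} to dark solitons and let independent vortices hop between the plaquettes of a square 2D network. The result is
\begin{equation}\label{fs}
\tau_{\rm FS}=\frac{\tau_1}{2n_vl^2},\qquad
\tau_1=\frac m\eta\left(\frac{2T}{\pi\hbar nc}\right)^{1/2}e^{T_0/T},\qquad T_0=\frac43\hbar nc .
\end{equation}
Here $n$, $m$ and $c$ are the linear density, the mass and the sound velocity of the bosons in the core, and $\eta$ is the friction coefficient of a soliton. The density $n_v$ of free vortices was left undetermined, and the 3D case was discussed by analogy. The free-vortex picture comes from the phenomenological theory of films \cite{ahns} and has been examined in simulations of the lattice Coulomb gas \cite{wwj}. Recently D'Alimonte and Lammers \cite{dl} proved exponential decay of static correlations of local observables in the whole disordered phase of the $XY$ model in any dimension, and of the 2D Coulomb gas. This does not by itself bound the time in which interacting vortex lines relax a current. To our knowledge, no such bound covering the whole normal phase of a 3D network has been given.

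Let us specify the model. The network is any finite connected graph with at most $z$ segments at a node. A segment $e$ of length $l_e$ runs from a node $x$ to another node $y$. The phase advance along it is $\varphi_e=\vartheta_e+2\pi k_e$, where $\vartheta_e=\theta_y-\theta_x$ is the difference of the node phases and $k_e$ is an integer. The superfluid velocity is $v_e=\hbar\varphi_e/ml_e$, and equilibrium averages $\langle\dots\rangle$ are taken with the weight
\begin{equation}\label{gibbs}
\exp\Big(-\frac12\sum_eK_e\varphi_e^2\Big),\qquad K_e=\frac{\hbar^2n}{ml_eT}.
\end{equation}
We write $K=\max_eK_e$. In a regular network $K\sim T_c/T$.

At the top of the PS barrier a soliton at rest takes up the phase $\pm\pi$, so the barrier is $T_0+TK_e[(\varphi_e\mp\pi)^2-\varphi_e^2]/2$. The slips $\varphi_e\to\varphi_e\mp2\pi$ therefore occur with the rates $r_e(\pm\varphi_e)$, where
\begin{equation}\label{rate}
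r_e(\varphi)=\Gamma l_e\,e^{\pi K_e\varphi-\pi^2K_e/2}.
\end{equation}
These rates obey detailed balance. Since $K_e\varphi_e=\hbar nv_e/T$, they are the rates of Ref.~\onlinecite{fs} with the finite length of the segment taken into account. The value found there is $\Gamma=(\eta T/8\pi\hbar^2n)(2\hbar nc/\pi T)^{1/2}e^{-T_0/T}$. With it, for every segment,
\begin{equation}\label{tau1}
4\pi^2K_e\Gamma l_e=\frac{4\pi^2\hbar^2n\Gamma}{mT}=\frac1{\tau_1}.
\end{equation}
Only Eq.~(\ref{tau1}) is used below, so $\Gamma$ may be taken from any other PS theory.

Phonons are represented by an overdamped Langevin motion of each $\theta_x$, with diffusion coefficient $1/\tau_p$, which drags the adjacent $\varphi_e$ continuously. We denote the derivative along this motion by $\partial_x$. The generator $\mathcal L$ of the whole process is self-adjoint, with the quadratic form
\begin{equation}\label{form}
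\mathcal E(f)=-\langle f\mathcal Lf\rangle=\sum_eD_e(f)+\frac1{\tau_p}\sum_x\langle(\partial_xf)^2\rangle,\qquad
D_e(f)=\langle r_e(\varphi_e)(\delta_ef)^2\rangle ,
\end{equation}
where $\delta_ef=f(\varphi_e)-f(\varphi_e-2\pi)$. The physical case is $\tau_p\ll\tau_1$. We also allow $\tau_p=0$, which means that only functions with $\partial_xf=0$ are admitted. This is the usual kinetics of vortices (vortex lines in 3D) with their full long-range interaction.

A flow is created at $t=0$ by the shift $\varphi_e\to\varphi_e+\epsilon a_e$, where the currents $K_ea_e$ are conserved at every node. Its amplitude is measured by $X=\sum_eK_ea_e\varphi_e$, which satisfies $\partial_xX=0$. Put $A=\sum_eK_ea_e^2$. The initial distribution is proportional to $e^{\epsilon X}$ times the new equilibrium one. Hence, for $\epsilon\to0$, the fraction of the flow left at time $t$ is $\rho+F(t)$, where
\begin{equation}\label{resp}
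\rho=1-\frac{\langle X^2\rangle}A,\qquad F(t)=\frac{\langle X(0)X(t)\rangle}A .
\end{equation}
Here $\rho$ is the persistent fraction. We define the decay time as the integral of $F$. By the spectral theorem (cf.\ Ref.~\onlinecite{kv}),
\begin{equation}\label{var}
\tau=\int_0^\infty F(t)\,dt=\frac1A\sup_f\frac{\langle Xf\rangle^2}{\mathcal E(f)} .
\end{equation}
It is enough to take bounded $f$ with bounded derivatives.

Summation over $k_e$ gives the Villain model \cite{vil} for the node phases. Its weight is $\prod_ew_e(\vartheta_e)$, with
\begin{equation}\label{vil}
w_e(\vartheta)=e^{-U_e(\vartheta)}\propto\sum_{k=-\infty}^\infty q^{k^2}e^{ik\vartheta}\propto\prod_{k\ge1}\left(1+2q^{2k-1}\cos\vartheta+q^{4k-2}\right),\qquad q=e^{-1/2K_e},
\end{equation}
by the Poisson and Jacobi formulas. Expanding the logarithm of the product gives, up to a constant, $U_e=\sum_{k\ge1}(-1)^k\cos(k\vartheta)/[k\sinh(k/2K_e)]$. Therefore
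\begin{equation}\label{u}
|U_e|,\ |U_e'|,\ |U_e''|\le u(K_e)\le u,\qquad u\equiv u(K)=\sum_{k\ge1}\frac k{\sinh(k/2K)} .
\end{equation}
The ratio $u(K)/K$ increases with $K$, and $u\simeq2e^{-1/2K}$ for small $K$. At fixed $\theta$ the $\varphi_e$ are independent. The conditional mean of $K_e\varphi_e$ is $j_e=U_e'(\vartheta_e)$, and its conditional variance is $K_e-U_e''$.

The lower bound on $\tau$ is simple. Let $Z(a)=\int d\theta\prod_ew_e(\vartheta_e+a_e)$. All Fourier coefficients in Eq.~(\ref{vil}) are positive, so $Z(a)\le Z(0)$ for any $a$. It follows that $\rho A=-\partial_\epsilon^2\ln Z(\epsilon a)|_{\epsilon=0}\ge0$. It also follows that $\langle r_e\rangle\le\Gamma l_e$, because $\langle r_e\rangle/\Gamma l_e$ equals $Z(a')/Z(0)$ with $a'=-\pi$ on $e$ and zero elsewhere. Thus
\begin{equation}\label{ex}
\mathcal E(X)=\sum_e(2\pi K_ea_e)^2\langle r_e\rangle\le A/\tau_1 .
\end{equation}
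The function $F$ is a positive superposition of decaying exponentials, with $F(0)=1-\rho$ and $-F'(0)=\mathcal E(X)/A$. Jensen's inequality then gives, at any temperature,
\begin{equation}\label{low}
F(t)\ge(1-\rho)\,e^{-t/(1-\rho)\tau_1},\qquad \tau\ge(1-\rho)^2\tau_1 .
\end{equation}
Moreover $\langle X^2\rangle\ge\langle{\rm Var}(X|\theta)\rangle=\sum_ea_e^2\langle K_e-U_e''\rangle$, so that $\rho\le u/K$.

For the upper bounds we first consider one segment, with all other variables fixed. We use the standard method for birth and death processes \cite{cdp}. With $h=\delta_ef$, the slip generator is $\mathcal L_ef=r_e(-\varphi)h(\varphi+2\pi)-r_e(\varphi)h(\varphi)$. Taking the difference once more, we find
\begin{equation}\label{comm}
\delta_e\mathcal L_ef=r_e(-\varphi)[h(\varphi+2\pi)-h(\varphi)]+r_e(\varphi-2\pi)[h(\varphi-2\pi)-h(\varphi)]-\gamma(\varphi)h(\varphi),
\end{equation}
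where
\begin{equation}
\gamma(\varphi)=4\Gamma l_ee^{-\pi^2K_e/2}\sinh(\pi^2K_e)\cosh[\pi K_e(\varphi-\pi)]\ge\frac1{\beta\tau_1},\qquad \beta=e^{\pi^2K/2}.
\end{equation}
The first two terms of Eq.~(\ref{comm}) describe a random walk in detailed balance with the weight $r_e(\varphi)e^{-K_e\varphi^2/2}$, so their quadratic form is nonpositive. Hence $\langle(\mathcal L_ef)^2\rangle=-\langle r_eh\,\delta_e\mathcal L_ef\rangle\ge\langle r_eh^2\rangle/\beta\tau_1$, and every nonzero eigenvalue of $-\mathcal L_e$ is at least $1/\beta\tau_1$. (One may argue on a finite range of $\varphi$, with $h=0$ for the forbidden slips, and then remove the cutoff.) Let $V_e(f)$ be the variance of $f$ in the single variable $k_e$, averaged over all other variables. We have shown that
\begin{equation}\label{one}
V_e(f)\le\beta\tau_1D_e(f).
\end{equation}

Now let $g(\theta)$ be the mean of $f$ at fixed $\theta$, and let $b_e(\theta)={\rm Cov}(f,K_e\varphi_e|\theta)$. Conditional independence and the Schwarz inequality give $\langle b_e^2\rangle\le(K+u)V_e(f)$, whence
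\begin{equation}\label{b}
\sum_e\langle b_e^2\rangle\le(K+u)\beta\tau_1\sum_eD_e(f).
\end{equation}
Differentiating the conditional mean, we see that $\partial_xg$ is the conditional mean of $\partial_xf$ plus a sum of $\pm b_e$ over the segments at $x$. Each segment has two ends, so the triangle and Schwarz inequalities yield
\begin{equation}\label{grad}
I(g)\equiv\sum_x\langle(\partial_xg)^2\rangle\le\tau_2\,\mathcal E(f),\qquad \tau_2=\tau_p+2z(K+u)\beta\tau_1 .
\end{equation}
This reduces the motion of the vortices to a problem for the node phases alone.

At high temperatures that problem is solved by the Helffer--Ledoux argument \cite{led}. Put $\mathcal U=\sum_eU_e$ and $\Lambda_x=\partial_x^2-(\partial_x\mathcal U)\partial_x$. Integration by parts gives
\begin{equation}
\Big\langle\Big(\sum_x\Lambda_xg\Big)^2\Big\rangle=\sum_x\langle(\Lambda_xg)^2\rangle+\sum_{x\ne y}\big\langle(\partial_x\partial_yg)^2+(\partial_x\partial_y\mathcal U)\,\partial_xg\,\partial_yg\big\rangle .
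\end{equation}
As a function of $\theta_x$, $\mathcal U$ varies by at most $2zu$. Comparison with free diffusion on a circle \cite{hs} shows that the gap of $-\Lambda_x$ is at least $e^{-2zu}\ge1-2zu$. The first sum is thus at least $(1-2zu)I(g)$, and by Eq.~(\ref{u}) the second is at least $-zuI(g)$. Applying this to eigenfunctions of $\sum_x\Lambda_x$, we obtain ${\rm Var}\,g\le I(g)/(1-3zu)$ whenever $3zu<1$.

The variance of a function of independent variables does not exceed the sum of its mean one-variable variances \cite{es}. So ${\rm Var}f\le\sum_eV_e(f)+{\rm Var}\,g$, and Eqs.~(\ref{one}) and (\ref{grad}) give
\begin{equation}\label{gap}
{\rm Var}f\le\tau_+\,\mathcal E(f),\qquad \tau_+=\beta\tau_1+\frac{\tau_2}{1-3zu}.
\end{equation}
In other words, no mode of the network relaxes more slowly than $e^{-t/\tau_+}$. Together with Eq.~(\ref{low}) this is our first result. For any network with $3zu<1$, any flow pattern and all $t\ge0$,
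\begin{equation}\label{res1}
(1-\rho)\,e^{-t/(1-\rho)\tau_1}\le F(t)\le(1-\rho)\,e^{-t/\tau_+},\qquad 0\le\rho\le u/K .
\end{equation}
For small $K$ and $\tau_p/\tau_1$ one has $\tau_+/\tau_1\simeq1+(\pi^2/2+2z)K+\tau_p/\tau_1$, while $\rho$ is exponentially small. The two sides then both reduce to $e^{-t/\tau_1}$. For $z\le6$ the condition $3zu<1$ holds if $K\le1/8$, and at $K=10^{-3}$, $\tau_p=0$ the decay time is fixed to within $2\%$. There is no upper limit on the lengths $l_e$. The physical reason is Eq.~(\ref{tau1}): the inertia of a segment and its PS resistance are both proportional to its length.

Equation (\ref{res1}) shows that for $T\gg T_c$ the formula (\ref{fs}) is correct only if $n_vl^2$ is replaced by the number $1/2$. This number is not the equilibrium number of vortices in a plaquette. Indeed, Eq.~(\ref{resp}) applied to a flow around one plaquette gives the mean square vorticity $(1-\rho)/\pi^2K\gg1$.

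The condition $3zu<1$ fails well before $T_c$ is reached, and a different argument is needed there. Consider a network in a periodic box of $L^d$ cubic cells, with $L\ge4$. We have $d=3$ in mind, but $d$ is arbitrary. Each cell contains at most $\sigma$ nodes, segments join nodes of the same or touching cells, and $K_{\min}\le K_e\le K$. No regularity is required. We count distances in segments, so at most $\Omega_r=\sigma(2r+1)^d$ nodes lie within distance $r$ of a given node. Our only assumption on the temperature is that the phase correlation length $R$ is finite:
\begin{equation}\label{hyp}
\langle\cos(\theta_x-\theta_y)\rangle\le G_0\,e^{-{\rm dist}(x,y)/R}.
\end{equation}
All constants below depend only on $d,\sigma,z,K_{\min},K,G_0$ and $R$.

We use two known inequalities. By the Ginibre inequality \cite{gin}, $\langle\cos\sum_xk_x\theta_x\rangle$ with integer $k_x$ is nonnegative and does not decrease when a coupling is increased or added. The Lieb--Rivasseau inequality \cite{lr} concerns a subnetwork $H$ containing $x$, with the set $\partial H$ of its nodes that touch other segments. For $y$ outside $H\setminus\partial H$ it states that
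\begin{equation}\label{lr}
\langle\cos(\theta_x-\theta_y)\rangle\le\sum_{y'\in\partial H}\langle\cos(\theta_x-\theta_{y'})\rangle_H\,\langle\cos(\theta_{y'}-\theta_y)\rangle ,
\end{equation}
where $\langle\dots\rangle_H$ refers to the isolated subnetwork. Both were proved for the $XY$ model on any graph. They extend to the weight (\ref{vil}), which is a limit of $XY$ chains \cite{ahps}.

For a periodic network we define $T_c$ as the temperature at which the correlation length of the infinite system, with free boundary conditions, diverges. At any $T>T_c$ one can take for $H$ a ball so large that $\sum_{y'}\langle\cos(\theta_x-\theta_{y'})\rangle_H<1/2$. Iteration of Eq.~(\ref{lr}) then gives Eq.~(\ref{hyp}) with $G_0$ and $R$ independent of $L$. Thus the assumption covers the whole range $T>T_c$.

The idea is that the current $j_e$ changes sign when the phases are reflected in a finite cluster around $e$. We show that large clusters are exponentially rare, whereas the cost of reflecting them node by node grows more slowly than any exponential.

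The clusters are those of Wolff \cite{wolff}, studied further in Refs.~\onlinecite{chayes,df}. We write $w_e(\theta_y-\theta_x)=w_e^0+w_e^1$, where
\begin{equation}
w_e^0=\min\{w_e(\theta_y-\theta_x),\,w_e(\theta_y+\theta_x)\}.
\end{equation}
Introduce a random set $O$ of open segments with the joint weight $W(\theta,O)=\prod_{e\in O}w_e^1\prod_{e\notin O}w_e^0$. Summation over $O$ restores the Villain weight. Clusters are the connected components of $O$, and $C_x$ is the set of nodes in the cluster of $x$. Let $\theta^S$ be the configuration with $\theta_x\to-\theta_x$ for $x\in S$. The factor $w_e^0$ is unchanged by reflecting either end of $e$, and $w_e^1$ by reflecting both. Hence
\begin{equation}\label{sym}
W(\theta^S,O)=W(\theta,O)\quad\text{if no open segment leaves }S .
\end{equation}
By Eq.~(\ref{u}), $w_e^1/w_e^0\le\kappa\equiv e^{2u}$. By the product in Eq.~(\ref{vil}), $w_e$ is a function of $\cos\vartheta$ whose derivative lies between positive constants. So $w_e^1$ lies between positive constant multiples of $\max(\sin\theta_x\sin\theta_y,0)$. In particular, $\sin\theta$ has one sign in each cluster.

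Let us estimate the size of a cluster. Take an integer $\ell\ge1$ and an even number $p\ge2$ of nodes $x_i$ at mutual distances greater than $2\ell$. Let $P$ be the probability that they all belong to one cluster. On this event, at fixed $O$ and fixed phases of the other nodes, the $\theta_{x_i}$ are independent. Up to factors bounded above and below, each has the density $|\sin\theta|^k$ on a half circle, with $k\le z$. The conditional mean of $|\sin\theta_{x_i}|$ therefore exceeds a constant $\zeta>0$.

By Eq.~(\ref{sym}), configurations in which some cluster holds an odd number of the $x_i$ cancel in $\langle\prod_i\sin\theta_{x_i}\rangle$. All other configurations contribute nonnegative terms. Using also the invariance under a common rotation of the phases, we get
\begin{equation}\label{prod}
\zeta^pP\le\Big\langle\prod_i\sin\theta_{x_i}\Big\rangle=\Big\langle\prod_i\cos\theta_{x_i}\Big\rangle .
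\end{equation}
The last product is a positive combination of the functions $\cos(\sum_i\pm\theta_{x_i})$. By the Ginibre inequality its mean can only grow if all nodes at distance $\ell$ or more from every $x_i$ are tied, by infinite couplings, to one extra phase $\alpha$. At given $\alpha$ the $\theta_{x_i}$ are then independent, and $\cos\theta_{x_i}$ has the mean $\mu_i\cos\alpha$, where $\mu_i$ is the mean of $\cos(\theta_{x_i}-\alpha)$. Take for $H$ the segments with an end at distance less than $\ell$ from $x_i$. Equations (\ref{lr}) and (\ref{hyp}) and the Ginibre inequality give $0\le\mu_i\le\mu\equiv\Omega_\ell G_0e^{-\ell/R}$. Thus $P\le(\mu/\zeta)^p$.

Suppose that $|C_x|\ge N$. Starting from $x$, we choose nodes of $C_x$ one at a time, each at distance exactly $2\ell+1$ from the set already chosen. Since $C_x$ is connected, this is possible until the balls of radius $2\ell$ around the chosen nodes cover $C_x$. We can thus obtain $p$ nodes, where $p$ is the largest even integer not exceeding $N/\Omega_{2\ell}$. Each such set is traversed by a walk of at most $2p$ jumps of length $2\ell+1$, so there are at most $\Omega_{2\ell+1}^{2p}$ of them.

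Fix $\ell$ so large that $\Omega_{2\ell+1}^2\mu/\zeta\le e^{-1}$. Then $|C_x|\ge N$ has probability at most $e^{-p}\le\exp(2-N/\Omega_{2\ell})$. For the union $C_e=C_x\cup C_y$ of the clusters at the two ends of $e$ this gives
\begin{equation}\label{tail}
{\rm Prob}(|C_e|\ge N)\le P_N\equiv2\exp\left(2-\frac N{2\Omega_{2\ell}}\right).
\end{equation}

Next we choose the order in which the nodes of a cluster are reflected. Orderings that cut few edges are a standard tool for Markov chains \cite{bkmp}; here the method is applied to a random cluster instead of the whole system. Let $C$ be a set of $N$ nodes and let $s=\lceil N^{1/(d+1)}\rceil$. For each axis, sort the $L$ planes between cells into $s$ classes by their number modulo $s$. Select the class crossed by the fewest segments with both ends in $C$; it is crossed by at most $zN/s$ of them. The selected planes cut the box into blocks with sides of at most $2s$ cells. We number the nodes of $C$ block by block, and let $S_k$ be the set of the first $k$. A segment from $S_k$ to the rest of $C$ either crosses a selected plane or lies in the one unfinished block. The number of such segments is therefore at most
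\begin{equation}\label{cut}
B_N=\frac{dzN}s+z\sigma(2s)^d=O\big(N^{d/(d+1)}\big).
\end{equation}
We fix one such numbering for every $C$.

Reflection of $C_e$ preserves the weight and reverses $j_e$, so
\begin{equation}\label{odd}
\langle j_eg\rangle=\tfrac12\big\langle j_e\,[\,g(\theta)-g(\theta^{C_e})\,]\big\rangle .
\end{equation}
A change of $\theta_x$ alone changes $g$ by at most $Y_x=\int_0^{2\pi}|\partial_xg|\,d\theta_x$. The conditional density of $\theta_x$ is at least $\kappa^{-z}/2\pi$, so $\langle Y_x^2\rangle\le4\pi^2\kappa^z\langle(\partial_xg)^2\rangle$. Let $Q_{e,N}$ be the sum of $Y_x^2$ over the nodes within distance $N$ of the initial node of $e$. If $|C_e|=N$, these nodes include all of $C_e$. Reflecting $C_e$ one node at a time, we get
\begin{equation}\label{path}
|g(\theta)-g(\theta^{C_e})|\le\sum_{k=0}^{N-1}Q_{e,N}^{1/2}(\theta^{S_k}).
\end{equation}

We must compare the distribution of $\theta^{S_k}$ with the equilibrium one. Fix $N$ and $k$, and take any $O$ with $|C_e|=N$. Let $O'$ be obtained from $O$ by closing the open segments that leave $S_k$. These segments end in $C_e$, so there are at most $B_N$ of them. By Eq.~(\ref{sym}),
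\begin{equation}
W(\theta,O)\le\kappa^{B_N}W(\theta,O')=\kappa^{B_N}W(\theta^{S_k},O').
\end{equation}
The segments we closed are among at most $z\Omega_N$ segments near $e$. A given $O'$ therefore comes from at most $\nu_N^{B_N}$ sets $O$, where $\nu_N=1+z\Omega_N$. For each $O$ we change the integration variable from $\theta$ to $\theta^{S_k}$, and then we sum over $O$. The result is
\begin{equation}\label{cost}
\big\langle{\bf 1}_{\{|C_e|=N\}}\,Q_{e,N}(\theta^{S_k})\big\rangle\le(\kappa\nu_N)^{B_N}\langle Q_{e,N}\rangle .
\end{equation}

Equations (\ref{tail}), (\ref{odd}), (\ref{path}) and (\ref{cost}), the bound $|j_e|\le u$ and the Schwarz inequality give
\begin{equation}
|\langle j_eg\rangle|\le\frac u2\sum_NN\,P_N^{1/2}(\kappa\nu_N)^{B_N/2}\langle Q_{e,N}\rangle^{1/2}.
\end{equation}
Each node enters at most $\nu_N$ of the sums $Q_{e,N}$, so $\sum_e\langle Q_{e,N}\rangle\le4\pi^2\kappa^z\nu_NI(g)$. One more use of the Schwarz inequality yields
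\begin{equation}\label{key}
\Big|\sum_ea_e\langle j_eg\rangle\Big|\le M\Big[I(g)\sum_ea_e^2\Big]^{1/2},\qquad
M=\pi u\,\kappa^{z/2}\sum_{N\ge1}N(\nu_NP_N)^{1/2}(\kappa\nu_N)^{B_N/2}.
\end{equation}
The series converges, because $P_N$ falls exponentially while $B_N\ln(\kappa\nu_N)=O(N^{d/(d+1)}\ln N)$. Its sum does not depend on $L$.

It remains to note that $\langle Xf\rangle=\sum_ea_e\langle b_e\rangle+\sum_ea_e\langle j_eg\rangle$ and $\sum_ea_e^2\le A/K_{\min}$. We bound the first sum by Eq.~(\ref{b}) and the second by Eqs.~(\ref{key}) and (\ref{grad}). Substitution in Eq.~(\ref{var}) gives
\begin{equation}
\tau\le K_{\min}^{-1}\left[\sqrt{(K+u)\beta\tau_1}+M\sqrt{\tau_2}\right]^2 .
\end{equation}
With Eq.~(\ref{low}) this is our second result. In any dimension, for any network of the class described above that satisfies Eq.~(\ref{hyp}), and for any flow pattern,
\begin{equation}\label{res2}
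(1-\rho)^2\,\tau_1\le\tau\le\Phi\,(\tau_1+\tau_p).
\end{equation}
The finite constant $\Phi$ depends only on $d,\sigma,z,K_{\min},K,G_0$ and $R$. It is independent of $L$, $\Gamma$ and $T_0$.

For a flow through the sample, $\rho$ vanishes at large $L$. Such a flow has circulation $L$ for each winding of a loop along one axis, and no other circulation. Take two planes between cells, normal to this axis and $\lfloor L/2\rfloor$ cells apart. Let $\chi_e,\chi'_e=0,\pm1$ record the crossings of these planes by $e$. Since $Z$ depends only on circulations, $Z(\epsilon L\chi+\epsilon'L\chi')=Z((\epsilon+\epsilon')a)$. The mixed derivative of the logarithm at $\epsilon=\epsilon'=0$ gives
\begin{equation}
\rho A=-L^2\sum_{e,e'}\chi_e\chi'_{e'}\langle j_ej_{e'}\rangle .
\end{equation}
Reflection of $C_e$ reverses the product $j_ej_{e'}$ unless $C_e$ reaches $e'$, which requires $|C_e|\ge\lfloor L/2\rfloor$. Hence $\rho A\le(z\sigma u)^2L^{2d+2}P_{\lfloor L/2\rfloor}$. In a network that carries a bulk flow $A$ is of order $L^d$ (in the cubic network $A=KL^3$), so $\rho$ is exponentially small in $L$.

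Thus in a large regular 3D network with $\tau_p\le\tau_1$, at any $T>T_c$,
\begin{equation}
1\le\tau/\tau_1\le2\Phi ,
\end{equation}
with $\Phi$ a function of $K\propto(lT)^{-1}$ alone. However dense and entangled the vortex lines are, they add no barrier that grows with the sample, and they leave the exponent $T_0/T$ unchanged.

These bounds locate the crossover to quasi superfluid behavior. In oscillations with frequency $\omega$, the fraction of the network flow decoupled from the crystal is $\rho(\omega)=\rho-i\omega\int_0^\infty e^{i\omega t}F(t)\,dt$. The spectral representation of $F$ and Eq.~(\ref{ex}) give $|\rho(\omega)-\rho|\le\omega\tau$ and $|1-\rho(\omega)|\le1/\omega\tau_1$. For $K\to0$ and $\tau_p/\tau_1\to0$, Eq.~(\ref{res1}) gives the Debye law
\begin{equation}
\rho(\omega)=\frac{-i\omega\tau_1}{1-i\omega\tau_1}.
\end{equation}
In this limit both the position of the crossover, $\omega\tau_1(T)=1$, and its shape are independent of the density and arrangement of the dislocations.

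The limits of these results should be stated. They concern linear response in the kinetic model (\ref{rate}), (\ref{form}). The rate $\Gamma$ is an input, and quantum slips are not included. The constant $\Phi$ becomes very large near $T_c$, and we do not expect it to give the true critical growth of $\tau$. Nothing is claimed for $T\le T_c$.

In conclusion, the derivation used only the quadratic energy of the flow and the rates (\ref{rate}). Equations (\ref{res1}) and (\ref{res2}) therefore also apply to networks of one-dimensional atomic gases and of thin superconducting wires, provided that thermal phase slips dominate and the magnetic field of the currents is negligible.

\end{document}
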